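\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

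\begin{document}

\title[A sharp criterion for bifurcation from infinity]{A Sharp Criterion for Bifurcation from Infinity\\ in Resonant Second Order Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Second order Hamiltonian systems; continua of periodic solutions; resonance at infinity; equivariant gradient degree}

\begin{abstract}
We prove that a one-parameter family of autonomous second order Hamiltonian systems has an unbounded connected set of $2\pi$-periodic solutions under conditions at the two ends of the parameter interval. Neither a priori bounds nor asymptotic linearity are required, and the frequency that causes the bifurcation may be resonant at both ends. When the Hessians converge at infinity, we obtain a condition on the two limit matrices that is sufficient and, up to adding a nonresonant block, also necessary. This extends the main theorem of Fura and Rybicki. An example shows that their theorem needs a hypothesis on the Hessian which is missing from its statement.
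\end{abstract}
\maketitle

\section{Introduction}

Let $I=[\lambda_-,\lambda_+]$ and $V\in C^1(\bR^n\times I,\bR)$. This article concerns the problem
\begin{equation}\label{sys}
\begin{cases}
\ddot u(t)=-\nabla_xV(u(t),\lambda),\\
u(0)=u(2\pi),\quad \dot u(0)=\dot u(2\pi).
\end{cases}
\end{equation}
We write $\bH=H^1(\bR/2\pi\bZ,\bR^n)$ and $V_\pm=V(\cdot,\lambda_\pm)$, and denote the set of solutions by $\cS\subset\bH\times I$. We ask which properties of $V_\pm$ at infinity force $\cS$ to have an unbounded component.

The closest earlier result is due to Fura and Rybicki \cite[Theorem 4.1]{FR}. They assume that $\nabla_xV(x,\lambda)=A(\lambda)x+o(|x|)$ and that the sets of all solutions at $\lambda_-$ and $\lambda_+$ are bounded. Put $A_\pm=A(\lambda_\pm)$, and let $j_k(A)$ count the eigenvalues of $A$ greater than $k^2$. Their theorem asserts that an unbounded component exists in two cases. In the first, the Brouwer indices of $\nabla V_\pm$ at infinity differ. In the second, these indices are equal and nonzero, and $j_k(A_-)\ne j_k(A_+)$ for some $k\geq1$ which at neither end is a greatest common divisor of resonant frequencies.

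Their method builds on \cite{FRR}. It has been carried over to symmetric systems in \cite{FGR} and to first order systems in \cite{Go}. To our knowledge, the resonant results of this kind all use the degree on a large ball, and so depend on a priori bounds. Equivariant spectral flow \cite{IJW,GPW} detects bifurcation from a trivial branch. It needs invertibility at the ends, at least on a fixed point subspace, and it does not give connected sets; see \cite{Bo} for the classical obstruction.

To describe our results, let $\nu=(\nu_l)_{l\ge0}$ be a finitely supported sequence of nonnegative integers. In the model case, $\nu_l$ is the multiplicity of $l^2$ as an eigenvalue of $A_-$ or $A_+$. For $k\ge1$ put
\[
\bar k=\gcd\{l\ge1:\ k\mid l,\ \nu_l>0\},\qquad \gcd\emptyset=0 .
\]
We say that $k$ has \emph{type $0$} if $\bar k\ne k$, \emph{type $1$} if $\nu_k=1$ and $\nu_{2k}=\nu_{3k}=\dots=0$, and \emph{type $2$} otherwise. Given two sequences $\nu^\pm$, define $T_k\subset\bZ$ by the following table.
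\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\text{type $0$ for }\nu^+&\text{type $1$ for }\nu^+&\text{type $2$ for }\nu^+\\ \hline
\text{type $0$ for }\nu^-&\{0\}&\{-1,0\}&\bZ\\
\text{type $1$ for }\nu^-&\{0,1\}&\{0\}\cup(2\bZ+1)&\bZ\\
\text{type $2$ for }\nu^-&\bZ&\bZ&\bZ
\end{array}
\end{equation}
Suppose that $\nabla^2V_\pm(x)\to A_\pm$ as $|x|\to\infty$. We prove that $\cS$ has an unbounded component provided that
\begin{equation}\label{crit}
\begin{gathered}
\text{either }\ \det A_-\det A_+<0,\\
\text{or one of $A_\pm$ is invertible and }\ j_k(A_+)-j_k(A_-)\notin T_k\ \text{ for some }k\ge1 .
\end{gathered}
\end{equation}
This is a special case of Theorem \ref{main}, which improves on \cite{FR} in four respects.
\begin{enumerate}
\item No a priori bound on periodic solutions is assumed.
\item Asymptotic linearity is replaced by two-sided bounds on the Hessians of $V_\pm$ near infinity. No growth condition is imposed for $\lambda_-<\lambda<\lambda_+$.
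\item The Brouwer index at infinity has to be defined and nonzero at one end only.
\item Resonant frequencies $k$ are allowed. The frequencies admitted in \cite{FR} are those in the upper left entry of \eqref{table}.
\end{enumerate}
Theorem \ref{sharp} is a converse. If \eqref{crit} fails, then after adding the same nonresonant block to $A_-$ and $A_+$ there is a smooth family for which all components of $\cS$ are bounded. Thus no entry of \eqref{table} can be made smaller. In particular, when a simple resonance is present at both ends, an even nonzero jump forces an unbounded continuum and an odd jump does not. We do not claim the converse without the added block.

Some hypothesis on the Hessian cannot be avoided. Example \ref{counter} satisfies all the stated assumptions of Theorems 4.1(ii), 4.2 and 4.4 of \cite{FR}, and its solution set is bounded. Our results contain these three theorems once convergence of the Hessian is added to them.

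Our proof uses the degree for $SO(2)$-equivariant gradient maps \cite{Da,Ry1} together with the Leray--Schauder degree on spaces of even functions. Jointly they amount to G\k{e}ba's degree \cite{Ge} for the group $O(2)$, which was applied to Newtonian systems in \cite{DKLW}. Without a priori bounds these degrees have no definite values at infinity. We show that on every sufficiently large admissible set they nevertheless satisfy fixed linear relations, and we decide when the relations at the two ends are inconsistent. The bounds on the Hessian go back to Lazer \cite{La}, and our reduction adapts that of Amann \cite{Am} and Castro--Lazer \cite{CL}. For the converse we combine a Hopf type theorem \cite{BN1,BN2} with a realization of invariant polynomials by auxiliary oscillators.

Section \ref{prelim} collects the degree theory. Section \ref{abstract} derives and solves the linear relations. The main theorems are proved in Section \ref{results}, and Section \ref{examples} contains three examples.

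\section{Preliminaries}\label{prelim}

Let $G=O(2)$. For $l\ge1$ let $\bR[m,l]$ be $\bC^m$, with the rotation through $\theta$ acting as $e^{il\theta}$ and a fixed reflection acting as conjugation. Let $\bR[m,0]$ be the trivial representation $\bR^m$. All representations below are orthogonal sums of these. In particular $\bH$ is one, with $G$ acting by time shifts and time reversal. We denote by $D_k$ the group generated by $\bZ_k$ and the fixed reflection, and put $D_0=G$. The open ball of radius $\gamma$ about $0$ is $B_\gamma$. Sums over $k\mid l$ run over $l\ge1$, so they are empty for $k=0$.

A pair $(\Phi,\Omega)$ is \emph{admissible} if $\Omega$ is open, bounded and invariant, and $\Phi$ is an invariant $C^1$-functional whose gradient is a compact perturbation of the identity with no zeros on $\partial\Omega$. The \emph{numbers} of such a pair are the integers $b_k$ ($k\ge0$) and $c_k$ ($k\ge1$) given by
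\[
b_k=\deg_{\rm LS}\big((\nabla\Phi)^{D_k},\Omega^{D_k},0\big),\qquad
\nabla_{SO(2)}\text{-deg}(\nabla\Phi,\Omega)=(b_0,c_1,c_2,\dots).
\]
Superscripts denote restriction to fixed points. The degree on a one-point space is $1$.

We recall how the second degree is computed in finite dimensions. A critical orbit is \emph{special} if it is nondegenerate and, at each of its points, the negative space of the Hessian is fixed pointwise by the isotropy group. Its \emph{sign} is $(-1)^m$, where $m$ is its Morse index. For any compact Lie group, an admissible pair can be deformed through admissible pairs to one with finitely many critical orbits, all special \cite{Ge,Ma}. Then $-c_k$ is the sum of the signs of the $SO(2)$-orbits with isotropy group $\bZ_k$. The minus sign is a normalization, chosen so that (iii) below holds.

For a finitely supported sequence $p=(p_l)_{l\ge0}$ of nonnegative integers put
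\[
\tau_k=(-1)^{\sum_{k\mid l}p_l},\qquad\text{so that }\tau_0=1 .
\]
The following properties are classical for $b_k$. For $c_k$ see \cite{Ry1,Ry2} or \cite[Section 2]{FR}.

\begin{Theorem}\label{deg}
\begin{enumerate}
\item[(i)] The numbers have the additivity and excision properties. They are invariant under admissible homotopies, including those in which the domain varies as the slice of a bounded open invariant set with no zeros on its relative boundary.
\item[(ii)] The product of two pairs with numbers $(b',c')$ and $(b'',c'')$ has numbers $b_k=b_k'b_k''$ and $c_k=b_0'c_k''+c_k'b_0''$.
\item[(iii)] A nondegenerate quadratic form with negative space $\bigoplus_l\bR[p_l,l]$ has, on a ball, the numbers $b_k=(-1)^{p_0}\tau_k$ and $c_k=(-1)^{p_0}p_k$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{count}
Suppose that all critical $G$-orbits of a finite-dimensional admissible pair are special. Let $n(K)$ be the sum of the signs of those of orbit type $(K)$. Then
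\begin{equation}\label{countf}
b_k=n(G)+2\sum_{k\mid l}n(D_l),\qquad c_k=-n(D_k)-2n(\bZ_k).
\end{equation}
In particular, the numbers determine every $n(K)$.
\end{Lemma}

\begin{proof}
Every isotropy group is conjugate to $G$, $D_l$ or $\bZ_l$. An orbit of type $(D_l)$ is a single $SO(2)$-orbit. It contains two points fixed by $D_k$ if $k\mid l$, and none otherwise. An orbit of type $(\bZ_l)$ consists of two $SO(2)$-orbits and has no point fixed by $D_k$. At a critical point fixed by $D_k$, the reflection reverses the tangent to the orbit and $D_k$ fixes the negative space. Hence this point is nondegenerate in the fixed point subspace and has the same Morse index there.
\end{proof}

A \emph{local function} on a finite-dimensional representation or manifold is an invariant $C^1$-function on an open invariant subset whose critical set is compact. On a representation, its numbers are computed on a small neighborhood of that set. An \emph{otopy} is a family of invariant $C^1$-functions $f_\theta$ on the slices of a relatively open invariant subset of the product with $[0,1]$, such that $\nabla f_\theta(z)$ is continuous in $(z,\theta)$ and has a compact zero set. Shrinking the domain to a neighborhood of the critical set is an otopy. We need one result in which no group acts.

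\begin{Theorem}[\cite{BN1}]\label{hopf}
On a connected Riemannian manifold without boundary, two local functions are otopic if their gradients have the same total Poincar\'e--Hopf index.
\end{Theorem}

\section{Abstract results}\label{abstract}

Throughout this section, $p$ and $\nu$ are finitely supported sequences of nonnegative integers. We put $\bV=\bigoplus_l\bR[\nu_l,l]$, and let $Q$ be a quadratic form as in Theorem \ref{deg}(iii). The set $\bK=\{k\geq1:\bar k=k\}$ is finite. It consists of those $k$ for which $\bZ_k$ is an $SO(2)$-isotropy group in $\bV$. By the definition of $\bar k$,
\begin{equation}\label{closure}
k\mid l\iff\bar k\mid l\qquad\text{for } k\ge1,\ l\in\bK .
\end{equation}

\begin{Definition}
Integers $(b_k)_{k\ge0}$, $(c_k)_{k\ge1}$ are \emph{compatible} with $(p,\nu)$ if
\begin{align}
\tau_kb_k&=\tau_{\bar k}b_{\bar k}&&\text{for every }k\ge1,\label{R1}\\
c_k&=p_kb_0&&\text{for $k$ of type }0,\label{R2}\\
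2c_k+\tau_kb_k&=(2p_k+1)b_0&&\text{for $k$ of type }1.\label{R3}
\end{align}
\end{Definition}

\begin{Lemma}\label{rel}
If $\varphi$ is a local function on $\bV$, then the numbers of $\varphi\oplus Q$ are compatible with $(p,\nu)$.
\end{Lemma}

\begin{proof}
Let $(b',c')$ be the numbers of $\varphi$. By Theorem \ref{deg}, those of $\varphi\oplus Q$ are
\begin{equation}\label{shift}
b_k=(-1)^{p_0}\tau_kb_k',\qquad c_k=(-1)^{p_0}(c_k'+p_kb_0').
\end{equation}
Thus \eqref{R1}--\eqref{R3} are equivalent to $b'_k=b'_{\bar k}$, $c_k'=0$ and $2c_k'+b_k'=b_0'$, respectively. The first holds because $\bV^{D_k}=\bV^{D_{\bar k}}$, and the second because $k\notin\bK$. If $k$ has type $1$, then $\bV^{\bZ_k}=\bR[\nu_0,0]\oplus\bR[1,k]$, and every point of this space is fixed by some reflection. So the types $(\bZ_k),(D_{2k}),(D_{3k}),\dots$ do not occur in $\bV$, and the third relation follows from \eqref{countf}.
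\end{proof}

Formula \eqref{countf} also yields the congruences
\begin{equation}\label{cong}
b_k\equiv b_0-2\sum_{k\mid l}c_l\pmod 4 .
\end{equation}
For $b_0=\pm1$ they read $b_k\equiv b_0(-1)^{\sum_{k\mid l}c_l}\pmod 4$.

\begin{Lemma}\label{real}
Let $(b,c)$ be compatible with $(p,\nu)$ and satisfy \eqref{cong}. Suppose that $b_0=\pm1$, and that $b_0=(-1)^{p_0}$ if $\nu_0=0$. Then $(b,c)$ are the numbers of $\varphi\oplus Q$ for some local function $\varphi$ on $\bV$ having $0$ as a critical point.
\end{Lemma}

\begin{proof}
Define $(b',c')$ by \eqref{shift}. These integers satisfy \eqref{cong} as well. Near $0$ let $\varphi$ be a quadratic form for which $0$ is a special critical point of sign $b_0'$. This is possible because $b_0'=1$ when $\nu_0=0$.

Put $n(D_k)=0$ for $k\notin\bK$. For $k\in\bK$ define $n(D_k)$ by descending induction from
\[
b_k'=b_0'+2\sum_{k\mid l}n(D_l).
\]
By \eqref{closure} and $b'_k=b'_{\bar k}$, this equation then holds for every $k$. The congruences give $n(D_k)\equiv c_k'\pmod2$, again by descending induction. So $n(\bZ_k)=-(c_k'+n(D_k))/2$ is an integer. By compatibility it vanishes unless $k$ has type $2$.

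For $k\in\bK$, a generic point of $\bV^{D_k}$ has isotropy group $D_k$. If $k$ has type $2$, then $\dim\bV^{\bZ_k}=\nu_0+2d$ with $d\ge2$. The points of $\bV^{\bZ_k}$ fixed by some reflection form a set of dimension at most $\nu_0+d+1$, so a generic point has isotropy group $\bZ_k$. Any orbit other than $\{0\}$ is a special critical orbit, of either prescribed sign, of a function on a small tube around it: on the slice take a positive definite invariant form, with the sign in the radial direction reversed if necessary. Place such orbits on distinct spheres, with the signed counts found above, and apply Lemma \ref{count}.
\end{proof}

Now take two pairs $(p^\pm,\nu^\pm)$ and put $\Delta_k=p_k^+-p_k^-$. We say that $k$ has type $(r,s)$ if it has type $r$ for $\nu^-$ and type $s$ for $\nu^+$. The next lemma is the origin of table \eqref{table}.

\begin{Lemma}\label{arith}
\begin{enumerate}
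\item[(i)] If some $(b,c)$ with $b_0\ne0$ is compatible with both pairs, then $\Delta_k\in T_k$ for all $k\ge1$.
\item[(ii)] If $\Delta_k\in T_k$ for all $k\ge1$, then for either value $b_0=\pm1$ there is $(b,c)$ which is compatible with both pairs and satisfies \eqref{cong}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For type $(0,0)$, relation \eqref{R2} gives $\Delta_k=0$.

Let $k$ have type $(1,0)$, and let $l$ be $\bar k$ computed for $\nu^+$. Then $|b_k|=|b_l|$, and $l$ is $0$ or a proper multiple of $k$. In the latter case $\bar l=0$ for $\nu^-$. Hence $|b_k|=|b_0|$ in both cases. Relations \eqref{R2} and \eqref{R3} give $\tau_k^-b_k=(1-2\Delta_k)b_0$, so $\Delta_k\in\{0,1\}$. Type $(0,1)$ is symmetric.

Let $k$ have type $(1,1)$. Its proper multiples have type $(0,0)$, so $\tau_k^+=(-1)^{\Delta_k}\tau_k^-$. Subtracting the two relations \eqref{R3} gives
\begin{equation}\label{eleven}
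(\tau_k^+-\tau_k^-)b_k=2\Delta_kb_0 .
\end{equation}
Hence $\Delta_k=0$ if $\Delta_k$ is even.

(ii) All the conditions are linear, so we may take $b_0=1$. Call $k$ \emph{exceptional} if it has type $(1,1)$ and $\Delta_k$ is odd. For such $k$ put $c_k=(p_k^-+p_k^++1)/2$. For any other $k$, let $c_k$ be the value of $p_k^\pm$ at an end where the type of $k$ is smallest. Then \eqref{R2} holds at both ends. Let $|b_k|$ be the product of $|\Delta_l|$ over all exceptional $l$ with $k\mid l$. This product is odd, so \eqref{cong} holds for exactly one choice of the sign of $b_k$, which we make.

Fix an end and omit its superscript. By \eqref{cong} and \eqref{R2},
\begin{equation}\label{mod4}
\tau_kb_k\equiv\prod_{l\in\bK,\ k\mid l}(-1)^{c_l-p_l}\pmod4 .
\end{equation}
Exceptional integers belong to $\bK$. By \eqref{closure}, the two sides of \eqref{R1} therefore have the same absolute value and are congruent modulo $4$. Being odd, they are equal.

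Let $k$ have type $1$ at this end, and put $d=c_k-p_k$. Relation \eqref{R3} says that $\tau_kb_k=1-2d$. No proper multiple of $k$ lies in $\bK$, so this holds modulo $4$ by \eqref{mod4}. If $k$ is exceptional, both sides have absolute value $|\Delta_k|$. Otherwise $d\in\{0,1\}$ by \eqref{table}, and both sides have absolute value $1$. This proves \eqref{R3}.
\end{proof}

The following is a variant of the equivariant Hopf theorem of \cite{BN2} in which the origin remains critical.

\begin{Lemma}\label{otopy}
Let $\bM=\bigoplus_{l=0}^L\bR[m_l,l]$ with all $m_l\ge3$. Let $f_\pm$ be local functions on $\bM$ with the same numbers, both having $0$ as a critical point. Then they are joined by an otopy whose critical set contains $\{0\}\times[0,1]$.
\end{Lemma}

\begin{proof}
Take a radial cutoff $\chi$ with small support, equal to $1$ near $0$. The otopies $f_\pm+\theta\chi\cdot(|z|^2-f_\pm)$ keep $0$ critical. So we may assume that $f_\pm=|z|^2$ near $0$. The restrictions of $f_\pm$ to $\bM\setminus\{0\}$ are then local functions with equal numbers. It suffices to join them by an otopy in $\bM\setminus\{0\}$. Indeed, the critical set of that otopy avoids a small closed ball about $0$, and we may delete this ball from the domain and use $|z|^2$ on its interior.

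We may assume that all critical orbits of the two restrictions are special. By Lemma \ref{count}, their signed counts $n(K)$ agree. For an isotropy group $K$ let $\Sigma_K$ be the manifold of orbits of type $(K)$ in $\bM\setminus\{0\}$. The nonzero points with isotropy group exactly $K$ form the complement in $\bM^K$ of a closed semialgebraic set of codimension at least $2$. This follows from $m_l\ge3$, using for $K=\bZ_k$ the dimension count in the proof of Lemma \ref{real}. Hence $\Sigma_K$ is connected.

A local function $g$ on $\Sigma_K$ lifts to $\hat g(x+v)=g(Gx)+|v|^2$, where $x$ has type $(K)$ and $v$ is a small vector normal to the stratum of that type. Otopies lift in the same way. At a special critical orbit of a function $f$, the Hessian is block diagonal for the tangent and normal spaces of the stratum, and is positive definite on the normal space. Near this orbit, linear interpolation is therefore an otopy from $f$ to the lift of the function that $f$ induces on $\Sigma_K$.

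The functions induced by $f_\pm$ on $\Sigma_K$ both have total index $n(K)$, so they are otopic by Theorem \ref{hopf}. The lifted otopies for different types have disjoint compact critical sets. After shrinking their domains, we take their union.
\end{proof}

Finally, we record a continuation principle that needs no a priori bound.

\begin{Lemma}\label{cont}
Let $\Phi\in C^1(\bH\times I,\bR)$ be invariant, with $\nabla_u\Phi$ a compact perturbation of the identity, and let $\gamma>0$. Suppose that every component of $Z=(\nabla_u\Phi)^{-1}(0)$ meeting $\overline{B_\gamma}\times\{\lambda_-,\lambda_+\}$ is bounded. Then there are admissible pairs $(\Phi(\cdot,\lambda_\pm),\Omega_\pm)$ with $\Omega_\pm\supset B_\gamma$ and with the same numbers.
\end{Lemma}

\begin{proof}
Closed bounded subsets of $Z$ are compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood. Cover $Z\cap(\overline{B_\gamma}\times\{\lambda_-,\lambda_+\})$ by finitely many such neighborhoods, and let $Z_0$ be the $G$-orbit of their union. Then $Z_0$ is compact, invariant and open in $Z$. A small metric neighborhood $\cO$ of $Z_0$ in $\bH\times I$ satisfies $\overline{\cO}\cap Z=Z_0$. Let $\Omega_\pm$ be the union of $B_\gamma$ and the slice of $\cO$ at $\lambda_\pm$. The claim follows from Theorem \ref{deg}(i).
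\end{proof}

\section{Unbounded Connected Sets of Periodic Solutions}\label{results}

The $2\pi$-periodic solutions of $\ddot u=-\nabla W(u)$ are the critical points of the invariant functional
\[
\Phi_W(u)=\int_0^{2\pi}\Big(\tfrac12|\dot u|^2-W(u)\Big)dt,\qquad u\in\bH .
\]
For the norm $\|u\|^2=\int_0^{2\pi}(|\dot u|^2+|u|^2)\,dt$, its gradient is a compact perturbation of the identity and equals $-\nabla W$ on constants. If $(\nabla W)^{-1}(0)$ is bounded, we denote by $\ind(W)$ the Brouwer degree of $-\nabla W$ on a large ball.

\begin{Definition}
Let $A'\le A''$ be symmetric matrices. A potential $W\in C^1(\bR^n,\bR)$ is \emph{controlled} by $(A',A'')$ if one of the following holds.
\begin{enumerate}
\item[\textbf{(h1)}] $W\in C^2$, and for every $\varepsilon>0$ we have $A'-\varepsilon\le\nabla^2W(x)\le A''+\varepsilon$ for all large $|x|$.
\item[\textbf{(h2)}] $A'=A''$ has no eigenvalue in $\{0,1,4,9,\dots\}$, and $\nabla W(x)=A'x+o(|x|)$.
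\end{enumerate}
For $l\ge0$ we then let $p_l$ count the eigenvalues of $A'$ in $(l^2,\infty)$, and $p_l+\nu_l$ those of $A''$ in $[l^2,\infty)$, with multiplicity.
\end{Definition}

In (h1) the matrices need not commute, and any number of squares may lie between their eigenvalues. If $A'=A''=A$, then $p_l=j_l(A)$ and $\nu_l=\dim\ker(A-l^2)$.

\begin{Proposition}\label{reduction}
Let $W$ be controlled by $(A',A'')$. There is $\gamma>0$ such that the numbers of every admissible pair $(\Phi_W,\Omega)$ with $\Omega\supset B_\gamma$ are compatible with $(p,\nu)$. If $\nu_0=0$, then $\ind(W)$ is defined and equals $(-1)^{p_0}$.
\end{Proposition}

\begin{proof}
For $s\in[0,1]$ put $W_s(x)=sW(x)+\frac{1-s}2(A'x,x)$ and $\Phi_s=\Phi_{W_s}$. Under (h2) the critical points of all the $\Phi_s$ lie in one ball, and both claims follow from Theorem \ref{deg}. So assume (h1). Every $W_s$ satisfies (h1), uniformly in $s$, and $\|\nabla^2W_s\|\le L$ on $\bR^n$ for some $L$.

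\emph{Step 1. A splitting of $\bH$.}
Let $X_l$ be the spectral subspace of $A'$ for $(l^2,\infty)$, and $Y_l$ that of $A''$ for $(-\infty,l^2)$. Since $A'\le A''$, we have $X_l\cap Y_l=\{0\}$. Let $\bX$, $\bY$ and $\bV$ consist of the functions whose $l$-th sine and cosine coefficients lie, for all $l$, in $X_l$, $Y_l$ and $(X_l+Y_l)^\perp$, respectively. Then
\[
\bX\cong\bigoplus_l\bR[p_l,l],\qquad\bV\cong\bigoplus_l\bR[\nu_l,l],\qquad \bW:=\bX\oplus\bY=\bV^\perp .
\]
Let $\Pi$ be the orthogonal projection onto $\bW$. Let $J$ be the bounded operator on $\bW$ equal to $-Id$ on $\bX$ and to $Id$ on $\bY$.

For a measurable symmetric matrix function $S$ put $q_S(u,v)=\int_0^{2\pi}\big((\dot u,\dot v)-(Su,v)\big)dt$. The forms $-q_{A'}$ on $\bX$ and $q_{A''}$ on $\bY$ are coercive. For $w=x+y\in\bX\oplus\bY$ we have $q_S(w,Jw)=q_S(y,y)-q_S(x,x)$. Since $\bH$ embeds in $L^\infty$, there are $a,\varepsilon>0$ such that
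\begin{equation}\label{coer}
q_S(w,Jw)\ge a\|w\|^2\qquad(w\in\bW)
\end{equation}
whenever $\|S(t)\|\le L$ everywhere and $A'-\varepsilon\le S(t)\le A''+\varepsilon$ outside a set of measure at most $\varepsilon$.

Put $S_s(x,y)=\int_0^1\nabla^2W_s(x+\theta(y-x))\,d\theta$. A ball $\{|\xi|\le r_0\}$ contains at most the fraction $2r_0/(|x|-r_0)$ of any segment starting at a point $x$ outside it. Hence there is $r$ such that
\[
A'-\varepsilon\le S_s(x,y)\le A''+\varepsilon\qquad\text{for }|x|\ge r\text{ and all }y,s .
\]
Call $u\in\bH$ \emph{remote} if the set $\{t:|u(t)|<r\}$ has measure at most $\varepsilon$. Applying \eqref{coer} to $S=S_s(u,u+w)$ gives, for all $w\in\bW$,
\begin{equation}\label{mono}
\langle\nabla\Phi_s(u+w)-\nabla\Phi_s(u),Jw\rangle\ge a\|w\|^2\qquad\text{if $u$ is remote or }s=0 .
\end{equation}

\emph{Step 2. The auxiliary equation.}
Consider
\begin{equation}\label{aux}
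\Pi\nabla\Phi_s(z+w)=0,\qquad z\in\bV,\ w\in\bW .
\end{equation}
For $u=z+w$ let $S(t)=S_s(u(t),0)$ where $|u(t)|\ge r$, and $S(t)=A'$ elsewhere. Then $\nabla W_s(u)-Su$ is bounded independently of $u$ and $s$. Testing \eqref{aux} with $Jw$ and using \eqref{coer}, we find a constant $c$ such that all its solutions satisfy
\begin{equation}\label{bound}
\|w\|\le c(1+\|z\|).
\end{equation}
For $s=0$ the left side of \eqref{aux} is an affine bijection of $\bW$, by \eqref{mono}. The Leray--Schauder degree now shows that \eqref{aux} has a solution for every $z$ and $s$.

If $\nu_0=0$, the constants lie in $\bW$. Then \eqref{bound} bounds the zeros of all the $\nabla W_s$, so $\ind(W)=\ind(W_0)=(-1)^{p_0}$.

\emph{Step 3. Large solutions of \eqref{aux} are remote.}
Let $u_j$ solve \eqref{aux} for $s=s_j$, with $\|u_j\|\to\infty$. The equation means that
\[
\ddot u_j+\nabla W_{s_j}(u_j)=\zeta_j\in\bV ,
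\]
and $\|\zeta_j\|=O(\|u_j\|)$ because $\bV$ is finite-dimensional. So $u_j/\|u_j\|$ is bounded in $W^{2,\infty}$. Along a subsequence it converges in $C^1$ to some $v\in W^{2,\infty}$ with $\|v\|=1$, and $\zeta_j/\|u_j\|\to\zeta\in\bV$. In the limit, $|\ddot v-\zeta|\le L|v|$ almost everywhere.

Suppose that $v$ vanishes on a set of positive measure. Then $\dot v$ and $\ddot v$ vanish almost everywhere on that set, and hence so does $\zeta$. As $\zeta$ is a trigonometric polynomial, $\zeta\equiv0$. Thus $|\ddot v|\le L|v|$, and $v=\dot v=0$ at some point. Gronwall's inequality gives $v\equiv0$, a contradiction. Therefore $|u_j(t)|\to\infty$ almost everywhere along the subsequence.

It follows that there is $\rho>0$ such that all solutions of \eqref{aux} with $\|z\|\ge\rho$ are remote.

\emph{Step 4. Reduction to $\bV$.}
Choose a smooth radial function $\chi:\bV\to[0,1]$ with $\chi(z)=0$ for $\|z\|\le\rho$ and $\chi(z)=1$ for $\|z\|\ge\rho+1$. Put
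\[
\Psi(z+w)=\Phi_{\chi(z)}(z+w),\qquad\gamma=\rho+2+c(\rho+2).
\]
Let $(\Phi_W,\Omega)$ be admissible with $\Omega\supset B_\gamma$. The linear homotopy from $\Phi_W$ to $\Psi$ is constant where $\|z\|>\rho+1$. Its remaining critical points solve \eqref{aux} for some $s$, so they lie in $B_\gamma$. Hence $(\Psi,\Omega)$ is admissible and has the same numbers as $(\Phi_W,\Omega)$.

By Step 3, inequality \eqref{mono} holds at every solution of \eqref{aux} with $s=\chi(z)$. So for each $z$ this solution $w=\omega(z)$ is unique. The $w$-derivative of the equation is injective there, and hence invertible. By uniqueness and the implicit function theorem, $\omega$ is equivariant and $C^1$. Put
\[
\varphi(z)=\Psi(z+\omega(z)),\qquad U=\{z\in\bV:z+\omega(z)\in\Omega\}.
\]
The critical points of $\Psi$ are the points $z+\omega(z)$ with $\nabla\varphi(z)=0$, and $(\varphi,U)$ is admissible. By excision we may replace $\Omega$ by the product of $U$ and a ball of $\bW$ containing $\omega(\overline U)$.

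On this product we use two homotopies. In both, the gradients are compact perturbations of the identity, since $\dim\bV<\infty$. The first is $\Psi(z+w+\theta\omega(z))$. Its critical points are the points $z+(1-\theta)\omega(z)$ with $\nabla\varphi(z)=0$, so it is admissible. The second is
\[
(1-\theta)\Psi(z+w+\omega(z))+\theta\big(\varphi(z)+\Phi_0(w)\big).
\]
By \eqref{mono}, its derivative in the direction $Jw$ is at least $a\|w\|^2$. At $w=0$ its gradient is $\nabla\varphi(z)$. So it is admissible too.

Thus $(\Phi_W,\Omega)$ has the numbers of $\varphi|_U\oplus\Phi_0|_{\bW}$. The form $\Phi_0|_\bW$ is nondegenerate, negative on $\bX$ and positive on $\bY$. Its negative space is therefore isomorphic to $\bX$, and Lemma \ref{rel} completes the proof.
\end{proof}

We can now prove the main theorem. Alternative (i) is classical and is included for completeness.

\begin{Theorem}\label{main}
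Let $V\in C^1(\bR^n\times I,\bR)$ satisfy one of the following conditions.
\begin{enumerate}
\item[(i)] The indices $\ind(V_-)$ and $\ind(V_+)$ are defined and different.
\item[(ii)] The potentials $V_\pm$ are controlled by pairs $(A_\pm',A_\pm'')$, at least one of $\ind(V_\pm)$ is defined and nonzero, and $p_k^+-p_k^-\notin T_k$ for some $k\ge1$.
\end{enumerate}
Then $\cS$ contains an unbounded closed connected set that meets $\overline{B_\gamma}\times\{\lambda_-,\lambda_+\}$, where $\gamma$ depends only on the data at the two ends. In case \textup{(ii)} this set can be chosen to consist of $2\pi/k$-periodic functions. The index assumption in \textup{(ii)} holds automatically if $\nu_0^-=0$ or $\nu_0^+=0$.
\end{Theorem}

\begin{proof}
Choose $\gamma$ so that $B_\gamma$ contains all stationary solutions at each end where the index is defined. In case (ii) require also that Proposition \ref{reduction} applies at both ends. If there is no such connected set, Lemma \ref{cont} gives admissible pairs $(\Phi_{V_\pm},\Omega_\pm)$ with $\Omega_\pm\supset B_\gamma$ and common numbers $(b,c)$. We have $b_0=\ind(V_\pm)$ whenever the right side is defined. This contradicts (i). In case (ii), $b_0\neq0$ and $(b,c)$ is compatible with both $(p^\pm,\nu^\pm)$, which contradicts Lemma \ref{arith}(i).

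To obtain period $2\pi/k$, apply what has been proved to $V/k^2$ and the frequency $1$. The sequences for this potential are $(p^\pm_{kl})_l$ and $(\nu^\pm_{kl})_l$, so $1$ has the types that $k$ had before. Its solutions $v$ give the solutions $v(kt)$ of \eqref{sys}. The last assertion is part of Proposition \ref{reduction}.
\end{proof}

\begin{Remark}
An a priori bound, when available, improves the middle entry of \eqref{table}. Let $k$ have type $(1,1)$. Suppose that at one end $\nu_0=0$ and the set of solutions is bounded, and enlarge $B_\gamma$ to contain that set. Then $b_0=\pm1$. Also $b_k=\pm1$, since up to sign $b_k$ is the degree of an odd function on a large symmetric interval. By \eqref{eleven}, Theorem \ref{main} then holds with $\{-1,0,1\}$ in place of $T_k$.
\end{Remark}

The next statement is a corrected form of \cite[Theorem 4.4]{FR}.

\begin{Corollary}
Let $V(x,\lambda)=\lambda^2W(x)$, where $W\in C^2$, $\nabla^2W(x)\to A$ as $|x|\to\infty$, and $\ind(W)$ is defined and nonzero. Let $\alpha>0$ be an eigenvalue of $A$, let $k\geq1$, and put $\lambda_0=k/\sqrt\alpha$. If $I$ is a sufficiently small neighborhood of $\lambda_0$, then $\cS$ contains an unbounded closed connected set of $2\pi/k$-periodic solutions. Along this set, $\lambda\to\lambda_0$ as $\|u\|\to\infty$.
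\end{Corollary}

\begin{proof}
Choose $I\subset(0,\infty)$ so that, for $\lambda\in I\setminus\{\lambda_0\}$, no eigenvalue of $\lambda^2A$ is the square of a positive integer. Then $k$ has type $(0,0)$ and $p_k^+>p_k^-$, so Theorem \ref{main} applies.

Suppose that $(u_j,\lambda_j)\in\cS$, $\|u_j\|\to\infty$ and $\lambda_j\to\lambda\ne\lambda_0$. All $2\pi$-periodic solutions of $\ddot v+\lambda^2Av=0$ are constant, so along a subsequence $|u_j|\to\infty$ uniformly. For large $j$ the function $u_j$ is not constant, because $(\nabla W)^{-1}(0)$ is bounded. Now $\dot u_j$ solves the linearized equation, whose coefficients tend uniformly to $\lambda^2A$. So a subsequence of $\dot u_j/\|\dot u_j\|$ converges to a nonzero periodic solution of $\ddot v+\lambda^2Av=0$ with mean zero. This is impossible.
\end{proof}

We turn to the converse. A symmetric matrix is \emph{nonresonant} if it has no eigenvalue in $\{0,1,4,9,\dots\}$. The empty matrix is allowed.

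\begin{Theorem}\label{sharp}
For real symmetric $n\times n$ matrices $A_-$ and $A_+$ the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{crit} holds, where $\nu_l^\pm=\dim\ker(A_\pm-l^2)$.
\item[(b)] For every nonresonant matrix $C$, and every $C^1$ family $V$ with $V_\pm\in C^2$ and $\nabla^2V_\pm\to A_\pm\oplus C$ at infinity, the set $\cS$ has an unbounded component.
\end{enumerate}
If \textup{(a)} fails, then \textup{(b)} fails for a $C^\infty$ family whose Hessian converges at infinity, uniformly on $I$, to a smooth path of matrices.
\end{Theorem}

\begin{proof}
Adding $C$ does not affect \eqref{crit}. So (a) implies (b) by Theorem \ref{main} and Proposition \ref{reduction}. Suppose that (a) fails.

If both $A_\pm$ are singular, join them by a smooth path $A(\lambda)$ that admits a smooth unit vector $e(\lambda)\in\ker A(\lambda)$. For $V=\frac12(A(\lambda)x,x)+(e(\lambda),x)$, solutions satisfy $(\ddot u,e(\lambda))=-1$. Hence $\cS=\emptyset$.

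From now on one of the matrices is invertible, $\det A_-\det A_+\ge0$, and $\Delta_k\in T_k$ for all $k$.

\emph{Step 1. A normal form.}
Take an integer $L$ with $L^2-\frac12>\|A_\pm\|$. Let $C_1$ have the eigenvalues $l^2-\frac12$, $0\le l\le L$, each with multiplicity $n+2$. Let $a_1^\pm\ge\dots\ge a_m^\pm$ be the eigenvalues of $A_\pm\oplus C_1$. Let $k_1\ge\dots\ge k_m$ be the list in which each of $1,\dots,L$ occurs $n+2$ times and $0$ occurs $2n+2$ times. By interlacing with the eigenvalues of $C_1$, we have $a_j^\pm<(k_j+1)^2$ for all $j$, and $a_j^\pm>(k_j-1)^2$ when $k_j\ge1$. Thus
\begin{equation}\label{gap}
\text{the segment from $a_j^\pm$ to $k_j^2$ contains no square other than $k_j^2$.}
\end{equation}
Composing a potential with a smooth path of rotations changes $\cS$ by a norm-preserving homeomorphism. We may therefore replace $A_\pm$ by $\diag(a_j^\pm)$.

Put $A_*=\diag(k_j^2)$. Let $\bM$ be the space of functions with components $\re(z_je^{ik_jt})$, where $z_j\in\bC$, and $z_j\in\bR$ if $k_j=0$. We identify such a function with $z$. The form
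\[
Q_\pm(z)=\tfrac12\int_0^{2\pi}\big((A_*-A_\pm)z,z\big)dt
\]
on $\bM$ has kernel $\bV_\pm\cong\bigoplus_l\bR[\nu_l^\pm,l]$. By \eqref{gap}, its negative space is $\bigoplus_l\bR[p_l^\pm,l]$, where now $p_l^\pm=j_l(A_\pm)-j_l(A_*)$. The differences $\Delta_k$ are unchanged. If both matrices are invertible, then $p_0^-\equiv p_0^+\pmod2$.

\emph{Step 2. A finite-dimensional model.}
Put $b_0=(-1)^{p_0}$, computed at an invertible end. Lemmas \ref{arith}(ii) and \ref{real} give local functions $\varphi_\pm$ on $\bV_\pm$, critical at $0$, such that the functions $f_\pm=\varphi_\pm\oplus Q_\pm|_{\bV_\pm^\perp}$ on $\bM$ have the same numbers. Join them by an otopy $f_\lambda$, $\lambda\in I$, as in Lemma \ref{otopy}, with $f_\lambda=f_\pm$ for $\lambda$ near $\lambda_\pm$.

Let $U\subset\bM\times I$ be a relatively open invariant neighborhood of its critical set, with $\overline U$ compact and contained in the domain. Then $U\supset\{0\}\times I$. For some $\delta>0$ we have $\|\nabla f_\lambda\|\ge3\delta$ on the relative boundary $\partial U$.

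Choose smooth functions $s_\pm:I\to[0,1]$ with $s_\pm(\lambda_\pm)=1$, having disjoint supports on which $f_\lambda=f_\pm$. Put
\[
A(\lambda)=A_*+s_-(\lambda)(A_--A_*)+s_+(\lambda)(A_+-A_*),\qquad Q_\lambda=s_-(\lambda)Q_-+s_+(\lambda)Q_+ .
\]
Since $\nabla\varphi_\pm$ is orthogonal to $\nabla Q_\pm$,
\begin{equation}\label{wall}
\|\nabla f_\lambda+\sigma\nabla Q_\lambda\|\ge3\delta\quad\text{on }\partial U\text{ for every }\sigma\ge0 .
\end{equation}

\emph{Step 3. Auxiliary oscillators.}
There is a smooth family $F_\lambda$ of invariant polynomials of bounded degree, with no constant or linear terms, such that $\|\nabla F_\lambda-\nabla f_\lambda\|<\delta$ on $\overline U$. For fixed $\lambda$, this follows from the $C^1$ Weierstrass theorem, averaging over $G$, and $\nabla f_\lambda(0)=0$. By compactness the same polynomial works for nearby $\lambda$, and a partition of unity on $I$ gives the family.

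Such a polynomial is a real combination of terms $\re(z^\alpha\bar z^\beta)$ with $\sum k_j\alpha_j=\sum k_j\beta_j=:l$. We may take both multi-indices nonzero. This is automatic for $l>0$, and for $l=0$ the term is a monomial of degree at least $2$ in real variables. Let $\Pi_l$ be the $L^2$-projection onto the frequency $l$. If $x\in\bM$ has coordinates $z$, then $l$ is the highest frequency that can occur in $x(t)^\alpha$, and $\Pi_lx^\alpha$ is a fixed positive multiple of $\re(z^\alpha e^{ilt})$. Therefore $F_\lambda$ is a finite sum
\[
F_\lambda(x)=\sum_{\alpha,\beta}\kappa_{\alpha\beta}(\lambda)\,\langle\Pi_lx^\alpha,x^\beta\rangle_{L^2},\qquad x\in\bM .
\]

Let $0<\theta<1$. For each term introduce two new coordinates, and assign to them the eigenvalues $l^2\pm\theta$ and the polynomials $\sqrt{\theta/2}\,\big(x^\alpha\pm\kappa_{\alpha\beta}(\lambda)x^\beta\big)$. This defines a nonresonant diagonal matrix $C_2$ and a polynomial map $P(x,\lambda)$ with $P(0,\lambda)=0$. On $H^1(\bR/2\pi\bZ,\bR^m)$ put
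\[
\cF_\lambda(x)=-\tfrac12\langle\Gamma P(x,\lambda),P(x,\lambda)\rangle_{L^2},\qquad\Gamma=\Big(-\frac{d^2}{dt^2}-C_2\Big)^{-1}.
\]
In the coordinate with eigenvalue $l^2\pm\theta$, we have $\theta\Gamma\to\mp\Pi_l$ in operator norm as $\theta\to0$. So the contribution of one pair of coordinates to $\cF_\lambda$ tends to
\[
\tfrac14\|\Pi_l(x^\alpha+\kappa_{\alpha\beta}x^\beta)\|_{L^2}^2-\tfrac14\|\Pi_l(x^\alpha-\kappa_{\alpha\beta}x^\beta)\|_{L^2}^2=\kappa_{\alpha\beta}\langle\Pi_lx^\alpha,x^\beta\rangle_{L^2}.
\]
On $\bM$ these are polynomials of bounded degree, so their gradients converge uniformly on $\overline U$. Fix $\theta$ so small that
\begin{equation}\label{approx}
\|\nabla(\cF_\lambda|_\bM)-\nabla f_\lambda\|<2\delta\quad\text{on }\overline U .
\end{equation}
The matrix $C=C_1\oplus C_2$ is now fixed.

\emph{Step 4. One barrier.}
Write $\xi=(x,y)$, where $y$ denotes the new coordinates, and put $V^0(\xi,\lambda)=\frac12(A(\lambda)x,x)+\frac12(C_2y,y)$. For the potential $V^0+\varepsilon\,(y,P(x,\lambda))$, problem \eqref{sys} is equivalent to
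\[
y=\varepsilon\Gamma P(x,\lambda),\qquad\nabla_x\Big(\tfrac12q_{A(\lambda)}(x,x)+\varepsilon^2\cF_\lambda(x)\Big)=0 .
\]
Write $x=z+v$ with $z\in\bM$ and $v\perp\bM$, and let
\[
\cO=\{(z+v,y,\lambda):(z,\lambda)\in U,\ \|v\|<1,\ \|y\|<1\}.
\]
This is a bounded, relatively open neighborhood of $\{0\}\times I$. The operator associated with $q_{A(\lambda)}$ preserves $\bM$, and by \eqref{gap} it is invertible on $\bM^\perp$, uniformly in $\lambda$. Hence the solutions in $\overline\cO$ satisfy, uniformly,
\[
y=O(\varepsilon),\qquad v=O(\varepsilon^2),\qquad\varepsilon^{-2}\nabla Q_\lambda(z)+\nabla(\cF_\lambda|_\bM)(z)=O(\varepsilon^2).
\]
By \eqref{wall} and \eqref{approx}, for all small $\varepsilon>0$ there is no solution on $\partial\cO$.

\emph{Step 5. Infinitely many barriers.}
Let $h(\xi,\lambda)$ be smooth, supported in some set $\{|\xi|\le\varrho\}$, and equal to $(y,P(x,\lambda))$ on an open ball containing the ranges of all functions in $\overline\cO$. Then $h$ and $\nabla_\xi h$ vanish at $\xi=0$. Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. For large $j$ put
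\[
h_j(\xi,\lambda)=j^{-1}\big(1-\chi(\xi/r_j)\big)h(\xi,\lambda),\qquad 0<r_j<1.
\]
Then $\sup\|\nabla_\xi^2h_j\|=O(1/j)$ independently of $r_j$, and $\sup|\nabla_\xi(h_j-j^{-1}h)|=O(r_j)$.

A compact perturbation of the identity without zeros on $\partial\cO$ is bounded away from zero there. By Step 4 we can therefore choose $r_j$ and $\delta_j>0$ such that the potential $V^0+h_j+g$ has no solution on $\partial\cO$ whenever $\sup|\nabla_\xi g|\le\delta_j$. Define
\[
V(\xi,\lambda)=V^0(\xi,\lambda)+\sum_jR_j^2\,h_j(\xi/R_j,\lambda),
\]
where $R_j\to\infty$ is chosen inductively so that
\[
r_jR_j>\varrho R_{j'}\quad\text{for }j'<j,\qquad\sum_{j'<j}R_{j'}\sup|\nabla_\xi h_{j'}|\le\delta_jR_j .
\]
The summands have disjoint supports that go off to infinity. So $V$ is smooth, and $\nabla^2_\xi V\to A(\lambda)\oplus C_2$ uniformly on $I$.

Dividing a solution by $R_j$ gives a solution for the potential $R_j^{-2}V(R_j\xi,\lambda)$. On $\{|\xi|\le\varrho\}$ this potential has the form $V^0+h_j+g$ with $\sup|\nabla_\xi g|\le\delta_j$. Hence $\cS$ misses the boundary of each set $\{(R_ju,\lambda):(u,\lambda)\in\cO\}$. These sets are bounded and open, and they cover the whole space. Every component of $\cS$ therefore lies in one of them.
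\end{proof}

\section{Examples}\label{examples}

The first two examples lie outside the scope of \cite{FR}. The third shows why a hypothesis on the Hessian is needed.

\begin{Example}
Let $n=3$, $I=[\frac12,2]$ and
\[
V(x,\lambda)=F(x_1)+\tfrac\lambda2(x_2^2+x_3^2)+\eta(x,\lambda),
\]
where $F$ and $\eta$ are $C^2$, $\frac12\le F''\le3$, and $\limsup_{|x|\to\infty}\|\nabla_x^2\eta(x,\lambda_\pm)\|\le\frac14$. The potentials $V_\pm$ are controlled by
\[
A_\pm'=\diag(\tfrac12,\lambda_\pm,\lambda_\pm)-\tfrac14,\qquad A_\pm''=\diag(3,\lambda_\pm,\lambda_\pm)+\tfrac14 .
\]
Here $\nu_0^\pm=0$, the frequency $1$ has type $(1,1)$, and $\Delta_1=2$. By Theorem \ref{main}, $\cS$ has an unbounded component. The gradient need not be asymptotically linear. The resonance and the jump occur at the same frequency, so no fixed point subspace separates them.

In particular, the limit matrices $\diag(1,\lambda_\pm,\lambda_\pm)$ satisfy \eqref{crit}. The matrices $\diag(1,\lambda_\pm,\lambda_\pm,\lambda_\pm)$ have the larger jump $\Delta_1=3$ and do not satisfy it. For them Theorem \ref{sharp} gives, after adding a nonresonant block, a family with only bounded components.
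\end{Example}

\begin{Example}
Suppose that $\nabla^2V_\pm\to A_\pm$, where
\[
A_-=\diag(0,\tfrac12,4,4),\qquad A_+=\diag(-1,2,9,9).
\]
The matrix $A_+$ is invertible, the frequency $1$ has type $(0,0)$, and $\Delta_1=1$. So $\cS$ has an unbounded component. The sets of periodic solutions at both ends may be unbounded, and $\ind(V_-)$ need not be defined.
\end{Example}

\begin{Example}\label{counter}
On $\bR^2$ let $V=\lambda^2W$, where
\[
W(x,y)=\int_0^x(\xi-\arctan\xi)\,d\xi+\varepsilon g(x)\arctan y,\qquad g(x)=\frac{x^2-x}{1+x^2}.
\]
For $|s|\le\pi/2$ put $f_s(x)=x-\arctan x+\varepsilon sg'(x)$. Since $g''(x)=O(|x|^{-3})$, we can fix $\varepsilon>0$ so small that $f_s'<1$ on $\bR$ and $f_s(1)>0$ for all such $s$. The zeros of $g$ are $0$ and $1$, and $f_s(0)=-\varepsilon s$. So the origin is the only critical point of $W$. It is a nondegenerate saddle, whence $\ind(W)=-1$. Moreover, $\nabla W$ differs from the linear map $A=\diag(1,0)$ by a bounded map.

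We claim that there is no sequence of solutions $(x_j,y_j,\lambda_j)$ with $\lambda_j\to1$ and $\|x_j\|+\|y_j\|\to\infty$. Suppose there is one. The functions $\ddot y_j$ are uniformly bounded, and hence so are the oscillations of the $y_j$. The weights $w_j(t)=(1+y_j(0)^2)/(1+y_j(t)^2)$ thus lie between two positive constants. Integrating the equation for $y_j$ gives
\begin{equation}\label{mean}
\int_0^{2\pi}g(x_j)\,w_j\,dt=0 .
\end{equation}
If $\|x_j\|\to\infty$ along a subsequence, then along a further one $x_j/\|x_j\|$ tends to a nonzero solution of $\ddot x+x=0$. Then $g(x_j)\to1$ in $L^1$, which contradicts \eqref{mean}.

So $(x_j)$ is bounded. Along a subsequence, $y_j\to\pm\infty$ and $w_j\to1$ uniformly, and $x_j$ converges to a $2\pi$-periodic function $x$ with
\[
\ddot x+f_{\pm\pi/2}(x)=0,\qquad\int_0^{2\pi}g(x)\,dt=0 .
\]
If $x$ were not constant, Sturm comparison with $f_s'<1$ would put consecutive zeros of $\dot x$ more than $\pi$ apart. But $\dot x$ vanishes at least twice in each period. So $x$ is a constant, and it is a common zero of $g$ and $f_{\pm\pi/2}$. There is no such zero, and the claim follows.

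Hence $\cS$ is bounded for $I=[1-\delta,1+\delta]$ with $\delta$ small. On the other hand, $V$ is smooth and its gradient is asymptotically linear. Both indices at infinity equal $-1$, no positive frequency is resonant at $\lambda_\pm$, and $j_1(\lambda_-^2A)=0\ne1=j_1(\lambda_+^2A)$. Thus the assumptions of Theorems 4.1(ii), 4.2 and 4.4 of \cite{FR} hold, and their conclusions fail. The Hessian of $W$ does not tend to $A$ along the $y$-axis.
\end{Example}

\end{document}
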